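\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Magnetic-field chaos in XY gauge glasses in all dimensions and in weak uniform fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium state of a spin glass is expected to lose its overlap with the zero-field state as soon as a magnetic field is applied. For the XY gauge glass, Okuyama, Ohzeki, and Nishimori recently proved this in dimensions $d\le4$, at positive temperature, for a field of fixed direction with Rayleigh-distributed amplitudes. In this paper, we prove it in every dimension, at every temperature including zero, and for every sub-Gaussian amplitude distribution without atoms, however narrow. The probability of a given nonzero overlap is exponentially small in the volume. We also treat a strictly uniform field of strength $h$. There the overlap of the spin component transverse to the field vanishes for every $h>0$. The full overlap is asymptotically at most $\sqrt2(\beta h)^2$ and at most three times the magnetization. For $d\ge2$, it tends to zero when $h\to0$ after the thermodynamic limit, uniformly in the temperature. The proof combines gauge symmetry with an entropy inequality and uses no assumption about the spin-glass phase. We do not prove that the longitudinal overlap is exactly zero in a uniform field of fixed strength.
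\end{abstract}
\maketitle

\section{Introduction}

Mean-field spin glasses now have a rigorous theory~\cite{Guerra,Talagrand}. For short-range models, the replica-symmetry-breaking (RSB) picture~\cite{MPV} and the droplet picture~\cite{FH86,FH88} still compete, and few statements have been proved that are independent of both. Chaos is a natural candidate for such a statement. Both pictures predict that an arbitrarily weak magnetic field decorrelates the equilibrium configurations from those at zero field~\cite{FH88,Kondor,Ritort,AJ}, although they disagree on whether spin-glass order survives.

Gauge symmetry has long been a source of exact results in finite dimensions~\cite{N81,ON93}. Chatterjee used it to prove that the site overlap of the Edwards--Anderson ground state is chaotic under independent noise on the bonds~\cite{Chatterjee}, and Chen, Kim, and Sen extended this result~\cite{CKS}. A magnetic field is a different kind of perturbation, because it leaves the bonds unchanged. Nishimori related its effect to the instability of a ferromagnet with correlated disorder against random fields~\cite{N25,N26}.

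Recently, Okuyama, Ohzeki, and Nishimori~\cite{OON} (OON hereafter) turned this relation into a theorem for the XY gauge glass, a model expected to have a spin-glass phase for $d\ge3$~\cite{HS,OY}. They considered a field of fixed direction with Rayleigh amplitudes and proved that the mean squared overlap with the zero-field state vanishes for $d\le4$ at positive temperature. Their proof adapts the estimates of Dario, Harel, and Peled~\cite{DHP} for the Imry--Ma mechanism~\cite{IM,AW}. The restriction to $d\le4$ comes from the spin-wave energy $\ell^{d-2}$ of a region of size $\ell$. The Rayleigh law is needed because it becomes a Gaussian random field after a gauge transformation. OON gave a heuristic droplet argument for $d\ge5$ and left that case open, together with zero temperature and the uniform field.

In this paper, we remove the restrictions on the dimension and the temperature. We also replace the Rayleigh law, whose relative width is about $0.52$, by any sub-Gaussian law without atoms. For a strictly uniform field, we prove that the transverse overlap vanishes at every field strength and that the full overlap vanishes in the weak-field limit.

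The main step is to bias the directions of the random field slightly toward the zero-field configuration. If the two replicas had a macroscopic overlap, a bias of size $s$ would lower the free energy per site by an amount of order $s$. We show that the actual gain is $o(s)$. Reversing the field in a block is gauge equivalent to reversing the bonds on its surface, so the free energy averaged over these bonds cannot detect the sign of the bias in any block. The averaging is controlled by the fluctuations of the surface bonds, of order $\ell^{(d-1)/2}$, which are smaller than the field energy $h\ell^{d/2}$ in every dimension. This comparison is the one behind the argument of Fisher and Huse~\cite{FH88}, and rigorous fluctuation bounds of this type are known for gauge-related boundary conditions and flipped interactions~\cite{ANSW,CGG}. Our contribution is to convert it into bounds on the overlap, including for non-Gaussian and uniform fields.

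The paper is organized as follows. Section~\ref{sec:model} defines the model and states the results, and Sec.~\ref{sec:discussion} discusses what remains open. The proofs are in Appendices~\ref{app:A} and \ref{app:B}.

\section{Model and main results}\label{sec:model}

Let $\Lambda$ be the $d$-dimensional periodic hypercubic lattice of linear size $L\ge3$, with $N=L^d$ sites. The Hamiltonian is
\begin{equation}
H_{\rm F}(\theta)=-\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y-A_{xy})-h\sum_x r_x\cos\theta_x .
\end{equation}
The phases $A_{xy}=-A_{yx}$ are independent and uniform modulo $2\pi$. The amplitudes $r_x\ge0$ are independent of each other and of $A$, with a common law $\rho$ that satisfies
\begin{equation}\label{eq:moments}
\int r^{2k}\rho(dr)\le 2^k k!\qquad(k\ge1).
\end{equation}
The Rayleigh law $re^{-r^2/2}dr$ gives equality. The uniform field $r_x\equiv1$ also satisfies Eq.~\eqref{eq:moments}, and so does any sub-Gaussian law after a constant factor is absorbed into $h$.

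Given the disorder, we draw two independent replicas. The first, $\theta$, is an equilibrium configuration at field $h>0$ and inverse temperature $\beta\in(0,\infty]$. The second, $\tau$, is an equilibrium configuration at zero field and inverse temperature $\beta_0\in(0,\infty]$. The symbols $\PP$ and $\E$ include the disorder and both replicas.

For $\beta=\infty$, $\theta$ may be any measurably chosen ground state. The only property of $\tau$ that we use is gauge covariance: its conditional law depends only on $A$, and replacing $A_{xy}$ by $A_{xy}+\chi_x-\chi_y$ replaces this law by that of $\tau+\chi$. Zero-field Gibbs distributions have this property. For $\beta_0=\infty$, we require the ground state to be chosen covariantly. One way is to select it in the gauge where $A$ vanishes on a fixed spanning tree, transform back, and add a uniform global angle.

We define the overlap, its longitudinal and transverse parts, and the magnetization by
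\begin{equation}
Q=\frac1N\sum_x e^{i(\theta_x-\tau_x)},\quad
Q^\parallel=\frac1N\sum_x\cos\theta_x\,e^{-i\tau_x},\quad
Q^\perp=\frac1N\sum_x\sin\theta_x\,e^{-i\tau_x},\quad
M=\frac1N\sum_x\cos\theta_x .
\end{equation}
Thus $Q=Q^\parallel+iQ^\perp$. The quantity studied by OON is $\E|Q|^2$. Throughout, $C$ and $c$ denote positive constants that depend only on $d$.

\subsection{Exact identities from gauge transformations}\label{sec:gauge}

As in OON, we introduce independent uniform angles $\phi_x$ and set
\begin{equation}
\tilde A_{xy}=A_{xy}+\phi_x-\phi_y,\qquad
\tilde\theta_x=\theta_x+\phi_x,\qquad
\tilde\tau_x=\tau_x+\phi_x,\qquad
\eta_x=r_xe^{i\phi_x}.
\end{equation}
With the notation $z\cdot w=\re(\bar zw)$, the Hamiltonian becomes
\begin{equation}
H_{\rm RF}(\tilde\theta)=-\sum_{\langle xy\rangle}\cos(\tilde\theta_x-\tilde\theta_y-\tilde A_{xy})-h\sum_x\eta_x\cdot e^{i\tilde\theta_x},
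\end{equation}
and $\tilde\theta$ is an equilibrium configuration of $H_{\rm RF}$. The fields $\eta_x$ are independent, with a rotation-invariant law $\nu$. For each fixed $(r,\phi)$, gauge covariance shows that $(\tilde A,\tilde\tau)$ has the same law as $(A,\tau)$. Hence $\tilde A$ is again independent and uniform, and
\begin{equation}\label{eq:indep}
(\tilde A,\tilde\tau)\ \text{is independent of}\ \eta .
\end{equation}
We write $\E_\eta$ for the average over $\eta$ at fixed $(\tilde A,\tilde\tau)$. The negative of the free energy is
\begin{equation}
F(\tilde A,\eta)=\frac1\beta\ln\int e^{-\beta H_{\rm RF}}\prod_x\frac{d\tilde\theta_x}{2\pi},
\end{equation}
with $F=\max(-H_{\rm RF})$ for $\beta=\infty$.

\subsection{Reduction to a free-energy bound}

We call a probability density $p$ with respect to $\nu$ an \emph{$s$-bias} if, for some $s'\in[0,s]$,
\begin{equation}\label{eq:bias}
\int p(\zeta)^2\,d\nu\le e^{s'^2},\qquad
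\int p(\zeta)p(-\zeta)\,d\nu\le e^{-s'^2}.
\end{equation}
For example, $p=1+g$ is an $s$-bias if $g$ is odd and $|g|\le s\le1$; one takes $s'^2=\int g^2d\nu$. For a pattern of angles $\xi=(\xi_x)$, let $\E^{p,\xi}_\eta$ denote the average over independent fields with densities $p(e^{-i\xi_x}\eta_x)$.

\begin{theorem}[Free-energy gain from a biased field]\label{thm:bias}
Let $s>0$, let $p$ be an $s$-bias, and let $1\le\ell\le L$ be an integer. Outside a set of bond configurations $\tilde A$ of probability at most $e^{-s^2N}$, every pattern $\xi$ satisfies
\begin{equation}\label{eq:gain}
\E^{p,\xi}_\eta F-\E_\eta F\le Ns\left[4\sqrt{d/\ell}+3hs(2\ell)^{d/2}\right].
\end{equation}
\end{theorem}

The bracket can be made small by choosing $\ell$ large and then $s$ small. Since the bound holds for all patterns at once, we may take $\xi=\tilde\tau$, however this configuration depends on the bonds. To state the consequences, we put
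\begin{equation}
\bar\beta=\min(\beta,1),\qquad \bar h=\min(h,1),\qquad
\Theta=\bar\beta\,\bar h^{2d}L^d,\qquad
\mathcal E(\epsilon)=C\exp(-c\,\Theta\,\epsilon^{2d+4}).
\end{equation}
The next two theorems hold for all $d\ge1$, $h>0$, $\beta,\beta_0\in(0,\infty]$, and $0<\epsilon\le1$, except where a restriction is stated.

\begin{theorem}[Continuously distributed amplitudes]\label{thm:cont}
(i) Suppose that $\rho$ has no atoms. Choose $\gamma\in(0,1]$ so that every closed interval of length $\gamma$ has $\rho$-measure less than $\epsilon/13$, which is always possible. Then
\begin{equation}
\PP\big(|Q^\parallel|+|Q^\perp|\ge\epsilon\big)\le\mathcal E(\gamma\epsilon).
\end{equation}
In particular, $\E|Q|^2\to0$ as $L\to\infty$.

(ii) For Rayleigh amplitudes, $\PP(|Q|\ge\epsilon)\le\mathcal E(\epsilon)$.
\end{theorem}

Part (i) applies, for instance, to amplitudes uniform on $[1-w,1+w]$ with arbitrarily small $w>0$. It also controls the overlap $N^{-1}\sum_xe^{i(\theta_x+\tau_x)}$, which is the complex conjugate of $Q^\parallel-iQ^\perp$ and was not covered by OON.

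\begin{theorem}[Strictly uniform field]\label{thm:unif}
Let $r_x\equiv1$. Then
\begin{align}
&\PP\big(|Q^\perp|\ge\epsilon\big)\le\mathcal E(\epsilon),\label{eq:U1}\\
&\PP\big(|Q|\ge3M+\epsilon\big)\le\mathcal E(\epsilon),\label{eq:U2}\\
&\PP\big(|Q|\ge\sqrt2(\beta h)^2+\epsilon\big)\le\mathcal E(\epsilon).\label{eq:U3}
\end{align}
For $d\ge2$, moreover,
\begin{equation}\label{eq:U4}
\lim_{h\to0^+}\ \sup_{\beta,\beta_0\in(0,\infty]}\ \limsup_{L\to\infty}\ \E|Q|^2=0 .
\end{equation}
\end{theorem}

Integrating the tail bounds against $2\epsilon\,d\epsilon$ gives the second moments.

\begin{corollary}\label{cor:moments}
For Rayleigh amplitudes, $\E|Q|^2\le C\Theta^{-1/(d+2)}$. For the uniform field,
\begin{equation}
\E|Q^\perp|^2\le C\Theta^{-1/(d+2)},\qquad
\E|Q|^2\le4(\beta h)^4+C\Theta^{-1/(d+2)}.
\end{equation}
\end{corollary}

For $\beta\ge1$ and $h\le1$, the error term is $C(h^2L)^{-d/(d+2)}$. At fixed field it decays as $L^{-3/5}$ in $d=3$ and as $L^{-2/3}$ in $d=4$. The corresponding bounds of OON are $L^{-1/20}$ (improved in their appendix to $L^{-3/31}$) and $(\ln\ln L)^{-1/2}$.

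\subsection{Implications for magnetic-field chaos}

OON distinguish three scenarios for a spin-glass phase in a field: it survives with chaos, it is destroyed, or it survives and retains a nonzero overlap with the zero-field state. Theorem~\ref{thm:cont} excludes the third scenario in all dimensions, for every admissible amplitude law without atoms.

OON also showed that, for Rayleigh amplitudes, $Q$ has the same law as the magnetization of their XY model with correlated bonds in a Gaussian random field. Theorem~\ref{thm:cont} therefore proves that an arbitrarily weak Gaussian field leaves that model without ferromagnetic order also for $d\ge5$, as they expected.

For the uniform field, Eq.~\eqref{eq:U4} establishes chaos in the small-field sense. If there is spin-glass order at zero field, then $\E|Q|^2$ stays away from zero at $h=0$ and $\beta=\beta_0$, whereas its limit as $h\to0^+$ is zero. At fixed positive temperature, Corollary~\ref{cor:moments} gives more: the overlap vanishes along any sequence of uniform fields with
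\begin{equation}
h_L\to0,\qquad h_L^2L\to\infty .
\end{equation}
The length on which a weak field decorrelates the replicas is thus at most of order $h^{-2}$. This is the length obtained by balancing $h\ell^{d/2}$ against $\ell^{(d-1)/2}$. We do not claim that the exponent is optimal.

\subsection{Generalization to arbitrary boundary conditions}

Because the bounds are exponential in the volume, they are insensitive to the boundary.

\begin{corollary}
Let $\beta,\beta_0<\infty$. For almost every realization of the disorder on $\mathbb Z^d$, the following holds for every pair of infinite-volume Gibbs states at $(\beta,h)$ and $(\beta_0,0)$, almost surely under their product. If $\rho$ has no atoms, the overlap $Q$ in the box $\{1,\dots,L\}^d$ tends to zero. If $r_x\equiv1$, then $Q^\perp\to0$ and $\limsup_L|Q|\le\sqrt2(\beta h)^2$.
\end{corollary}

\begin{proof}
Close the box into a torus with additional independent bonds. Any boundary condition changes the Hamiltonian by at most $3dL^{d-1}$ relative to the torus. It therefore multiplies a two-replica probability by at most $e^{6d(\beta+\beta_0)L^{d-1}}$. For each exceptional event in Theorems~\ref{thm:cont} and \ref{thm:unif}, the disorder average of its largest probability over all boundary conditions is then summable in $L$. An infinite-volume Gibbs state restricted to the box is a mixture over boundary conditions. The Borel--Cantelli lemma, applied for rational $\epsilon$, completes the proof.
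\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that a field of fixed direction erases the overlap with the zero-field state of the XY gauge glass in every dimension and at every temperature, provided that its amplitudes have a continuous sub-Gaussian distribution. A strictly uniform field erases the transverse overlap at every strength and the full overlap in the weak-field limit.

Our proof uses the randomness of the bonds in an essential way. The magnetization bound of OON holds for each fixed bond configuration when $d\le4$, and our results do not imply it. That bound is not expected to extend to $d\ge5$, where the pure XY ferromagnet should remain ordered in a weak random field~\cite{IM}.

For a uniform field of fixed strength, we bound $Q^\parallel$ but do not prove that it vanishes. After the gauge transformation, the field is confined to a circle. A bias can move it along the circle, which probes $Q^\perp$, but cannot change its length. We reach the longitudinal component only through convexity or a single-site expansion, and these produce the terms $3M$ and $\sqrt2(\beta h)^2$. Any continuous spread of the amplitudes removes these terms, but the rate in Theorem~\ref{thm:cont} deteriorates as the spread shrinks.

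Like the result of OON, ours does not decide whether spin-glass order survives in a field. It also does not cover two replicas that are both in nonzero fields, or temperature chaos at zero field.

\appendix
\section{Proof of Theorem~\ref{thm:bias}}\label{app:A}

In this Appendix, we write $A$ for $\tilde A$.

\subsection{Setting and basic properties}

The following properties hold for all $\beta\in(0,\infty]$. The inequalities in (P2) and (P3) are standard~\cite{BLM}.

(P1) \textit{Regularity.} The function $F$ is convex in $\eta$. Changing one bond changes $F$ by at most $2$. Changing $\eta_x$ to $\eta'_x$ changes it by at most $h|\eta_x-\eta_x'|$.

(P2) \textit{Concentration.} Let $S$ be a set of bonds, and let $\bar F$ be the average of $F$ over the phases in $S$. The bounded-differences inequality gives, for fixed $\eta$ and all real $\lambda$,
\begin{equation}\label{eq:concA}
\E_Ae^{\lambda(F-\bar F)}\le e^{\lambda^2|S|/2}.
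\end{equation}
Next, let $z_x$ be independent complex variables with $\E|z_x|^{2k}\le b^{2k}2^kk!$, and let $G(z)$ be $h$-Lipschitz in each coordinate. Then
\begin{equation}\label{eq:concEta}
\E e^{\lambda(G-\E G)}\le e^{4b^2h^2\lambda^2N}.
\end{equation}
To see this, reveal the $z_x$ one at a time. By Jensen's inequality and symmetrization with an independent copy $z_x'$, each martingale increment has conditional exponential moment at most $\E\cosh(\lambda h|z_x-z'_x|)$. Since $\E|z_x-z_x'|^{2k}\le b^{2k}8^kk!$ and $(2k)!\ge2^k(k!)^2$, this is at most $e^{4b^2h^2\lambda^2}$. By Eq.~\eqref{eq:moments}, the fields $\eta_x$ qualify with $b=1$.

(P3) \textit{Entropy inequality.} Let $P'$ have density $q$ with respect to $P$, and let $\mathcal D=\int q\ln q\,dP$. Then $\mathcal D\le\ln\int q^2dP$ by Jensen's inequality, and for $\lambda>0$,
\begin{equation}\label{eq:entropy}
\lambda\,\E_{P'}X\le\mathcal D+\ln\E_Pe^{\lambda X}.
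\end{equation}
If $\E_Pe^{\lambda X}\le e^{v\lambda^2}$ for all $\lambda>0$, optimizing over $\lambda$ gives $\E_{P'}X\le2\sqrt{v\mathcal D}$.

\subsection{Averaging over the bonds between blocks}

Divide each coordinate direction into $\lfloor L/\ell\rfloor$ intervals with lengths between $\ell$ and $2\ell$. This partitions $\Lambda$ into blocks of at most $(2\ell)^d$ sites. Let $S$ be the set of bonds joining different blocks, so that $|S|\le dN/\ell$. We write $F=\bar F+X$ and bound the two contributions to Eq.~\eqref{eq:gain} separately.

\textit{(a) The remainder $X$.} The biased law of $\eta$ has relative entropy at most $Ns^2$ with respect to the unbiased law, by Eq.~\eqref{eq:bias} and (P3). We apply Eq.~\eqref{eq:entropy} to the biased average and Jensen's inequality to the unbiased one. For every $A$ and $\xi$, this gives
\begin{equation}
\lambda\big(\E^{p,\xi}_\eta X-\E_\eta X\big)\le Ns^2+Y(A),\qquad
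Y(A)=\ln\E_\eta e^{\lambda X}+\ln\E_\eta e^{-\lambda X}.
\end{equation}
The function $Y$ does not depend on $\xi$. Take $\lambda=s\sqrt{\ell/d}$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:concA} give
\begin{equation}
\E_Ae^{Y/2}\le e^{\lambda^2|S|/2}\le e^{Ns^2/2}.
\end{equation}
Hence $Y\le3Ns^2$ outside a set of probability at most $e^{-Ns^2}$. Outside this set, for all $\xi$,
\begin{equation}\label{eq:partA}
\E^{p,\xi}_\eta X-\E_\eta X\le4Ns\sqrt{d/\ell}.
\end{equation}

\textit{(b) The average $\bar F$.} Reverse all fields in one block. This is undone by adding $\pi$ to the spins in the block and to the phases of the bonds leaving it. These bonds belong to $S$, and their law is invariant under the shift. Therefore $\bar F$ is invariant under the reversal of $\eta$ in any block.

We may consequently compute $\E^{p,\xi}_\eta\bar F$ with the sign of the bias chosen independently at random in each block. The blocks remain independent, and a block $B$ of $n$ sites has the density
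\begin{equation}
q_B=\frac12\prod_{x\in B}p(e^{-i\xi_x}\eta_x)+\frac12\prod_{x\in B}p(-e^{-i\xi_x}\eta_x).
\end{equation}
By the rotational invariance of $\nu$ and Eq.~\eqref{eq:bias},
\begin{equation}
\int q_B^2\,d\nu^{\otimes n}
=\frac12\Big(\int p^2d\nu\Big)^n+\frac12\Big(\int p(\zeta)p(-\zeta)d\nu\Big)^n
\le\cosh(ns^2)\le e^{n^2s^4/2}.
\end{equation}
Summing over blocks, the relative entropy of this law is at most $N(2\ell)^ds^4/2$. It is of fourth order in $s$, whereas the entropy used in (a) was of second order. The function $\bar F$ is $h$-Lipschitz in each field, so Eq.~\eqref{eq:concEta} and (P3) with $v=4h^2N$ give
\begin{equation}\label{eq:partB}
\E^{p,\xi}_\eta\bar F-\E_\eta\bar F\le2\sqrt2\,hNs^2(2\ell)^{d/2}
\end{equation}
for every $A$ and $\xi$. Adding Eqs.~\eqref{eq:partA} and \eqref{eq:partB} proves the theorem.

\section{Proofs of Theorems~\ref{thm:cont} and \ref{thm:unif}}\label{app:B}

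\subsection{From free energies to overlaps}

For $0<\delta\le1$, set
\begin{equation}
s=\frac{\bar h^d\delta^{d+1}}{12\,(514d)^{d/2}},\qquad
e(\delta)=\exp\Big(-\frac{\bar\beta Ns^2\delta^2}{2560}\Big).
\end{equation}
Then $s\le\bar h\delta/12$, and $e(\delta)$ has the form $\exp(-c\,\Theta\,\delta^{2d+4})$.

Let $T:\mathbb C\to\mathbb C$ be measurable, with $|T(\zeta)-\zeta|\le1$ for $\nu$-almost every $\zeta$. We apply $T$ to each field in the frame of the zero-field replica:
\begin{equation}
\zeta_x=e^{-i\tilde\tau_x}\eta_x=r_xe^{-i\tau_x},\qquad
\eta^T_x=e^{i\tilde\tau_x}T(\zeta_x),\qquad
\Delta=F(\tilde A,\eta^T)-F(\tilde A,\eta).
\end{equation}
This changes $-H_{\rm RF}$ by $hNV_T$, where
\begin{equation}\label{eq:V}
V_T=\frac1N\sum_x\big[T(\zeta_x)-\zeta_x\big]\cdot e^{i(\theta_x-\tau_x)} .
\end{equation}

\begin{lemma}\label{lem:move}
(a) If $(\tilde A,\tilde\tau)$ is such that $\E_\eta\Delta\le hNs(a+\delta/2)$ for a real number $a$, then
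\begin{equation}
\PP\big(V_T\ge s(a+\delta)\,\big|\,\tilde A,\tilde\tau\big)\le2e(\delta).
\end{equation}
(b) Suppose that $T(\zeta)=\E[\zeta'\,|\,\zeta]$ for a pair $(\zeta,\zeta')$ with laws $\nu$ and $p\nu$, where $p$ is an $s$-bias. Then $\PP(V_T\ge s\delta)\le3e(\delta)$.
\end{lemma}

\begin{proof}
(a) By Eq.~\eqref{eq:indep}, the variables $\eta_x^T$ are conditionally independent. Since $|\eta^T_x|\le r_x+1$, they satisfy the moment condition of (P2) with $b=2$. Applying Eq.~\eqref{eq:concEta} to both terms of $\Delta$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}
\E_\eta e^{\lambda(\Delta-\E_\eta\Delta)}\le e^{40h^2\lambda^2N}.
\end{equation}
Hence $\Delta\le hNs(a+3\delta/4)$, except with conditional probability at most $e^{-Ns^2\delta^2/2560}\le e(\delta)$.

For $\beta<\infty$, the thermal average of $e^{\beta hNV_T}$ equals $e^{\beta\Delta}$. On the event just described, the thermal probability of $V_T\ge s(a+\delta)$ is therefore at most $e^{-\beta hNs\delta/4}$. This is at most $e(\delta)$, because $s\delta\le h$. For $\beta=\infty$, every ground state satisfies $hNV_T\le\Delta$, and the thermal probability is zero.

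(b) Let $\ell=\lceil256d/(\bar h\delta)^2\rceil\le257d/(\bar h\delta)^2$. If $\ell>L$, then $Ns^2<1$ and the claim is trivial. Otherwise, each of the two terms in the bracket of Eq.~\eqref{eq:gain} is at most $h\delta/4$. Apply the random move $\zeta\to\zeta'$ independently at all sites. The convexity of $F$ and Jensen's inequality give
\begin{equation}
\E_\eta F(\tilde A,\eta^T)\le\E_\eta^{p,\tilde\tau}F .
\end{equation}
By Theorem~\ref{thm:bias}, the hypothesis of (a) thus holds with $a=0$, except with probability at most $e^{-s^2N}\le e(\delta)$.
\end{proof}

By gauge covariance, adding a constant to $\tau$ does not change the joint law of the disorder and the replicas. Each bound below on the real part of an overlap $z$ therefore also holds for $iz$, $-z$, and $-iz$. We pass to $|z|$ by a union bound and
\begin{equation}\label{eq:four}
|z|\le\sqrt2\max_{0\le k\le3}\re(i^kz).
\end{equation}

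\subsection{Rayleigh amplitudes}

Here $\nu$ is the standard Gaussian law on $\mathbb R^2$. The shift $\zeta'=T(\zeta)=\zeta+s$ has the density $p=e^{s\re\zeta-s^2/2}$, which satisfies Eq.~\eqref{eq:bias} with equality for $s'=s$. Since $V_T=s\re Q$, Lemma~\ref{lem:move}(b) gives $\PP(\re Q\ge\delta)\le3e(\delta)$. Equation~\eqref{eq:four} with $\delta=\epsilon/2$ proves Theorem~\ref{thm:cont}(ii).

\subsection{Transverse overlap}

Fix $\gamma\in(0,1]$ and write $\zeta=re^{i\varphi}$. Put $b(r)=s\gamma/r$ for $r\ge\gamma$ and $b(r)=0$ otherwise, so that $b\le s$. Define $\zeta'=T(\zeta)=re^{i\varphi'}$ by
\begin{equation}
\varphi'+b\sin\varphi'=\varphi .
\end{equation}
The density of $\zeta'$ is $1+b(r)\cos\varphi'$, which is an $s$-bias. We have $|\varphi'-\varphi|\le b$ and $|\varphi'-\varphi+b\sin\varphi|\le b^2$, and hence
\begin{equation}
\big|T(\zeta)-\zeta+irb\sin\varphi\,e^{i\varphi}\big|\le\tfrac32rb^2\le\tfrac32s^2\gamma .
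\end{equation}
At site $x$ we have $\varphi=-\tau_x$. The summand of Eq.~\eqref{eq:V} is therefore $s\gamma\sin\theta_x\sin\tau_x$ up to this error if $r_x\ge\gamma$, and zero otherwise. Note that $\re(iQ^\perp)=N^{-1}\sum_x\sin\theta_x\sin\tau_x$. If $f_\gamma$ is the fraction of sites with $r_x<\gamma$, Lemma~\ref{lem:move}(b) gives
\begin{equation}\label{eq:trans}
\PP\Big(\re(iQ^\perp)\ge\frac\delta\gamma+f_\gamma+\frac32s\Big)\le3e(\delta).
\end{equation}
For the uniform field, we take $\gamma=1$, so that $f_\gamma=0$ and
\begin{equation}\label{eq:transU}
\PP\big(\re(iQ^\perp)\ge2\delta\big)\le3e(\delta).
\end{equation}
With $\delta=\epsilon/3$, this proves Eq.~\eqref{eq:U1}.

\subsection{Longitudinal overlap for amplitudes without atoms}

Let $\gamma$ be as in Theorem~\ref{thm:cont}(i), and put $\alpha=\epsilon/13$ and $\delta=\gamma\alpha$. Since $\rho$ has no atoms, $v=\rho([0,r])$ is uniform on $(0,1)$, and $r=R(v)$ almost surely, where $R$ is the quantile function. The interval $[R(v),R(v+\alpha)]$ has $\rho$-measure $\alpha$, so its length exceeds $\gamma$. Thus
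\begin{equation}
w(v)=\frac{\gamma}{R(v+\alpha)-R(v)}\quad(0<v<1-\alpha),\qquad w(v)=0\quad\text{otherwise},
\end{equation}
takes values in $[0,1]$.

We define a random move that keeps $\varphi$ fixed. If $\cos\varphi>0$, replace $v$ by $v+\alpha$ with probability $s\,w(v)\cos\varphi$. If $\cos\varphi<0$, replace $v$ by $v-\alpha$ with probability $s\,w(v-\alpha)|\cos\varphi|$. In both cases, the balance of inflow and outflow gives the density
\begin{equation}
p=1+s\cos\varphi\,\big[w(v-\alpha)-w(v)\big].
\end{equation}
This is an $s$-bias, because $p-1$ is odd under $\varphi\to\varphi+\pi$ and bounded by $s$.

The jump probabilities are inversely proportional to the jump lengths. The mean displacement is therefore
\begin{equation}
T(\zeta)-\zeta=s\gamma\cos\varphi\,e^{i\varphi}\qquad(\alpha<v<1-\alpha),
\end{equation}
and for other $v$ it is either this value or zero. The corresponding summand of Eq.~\eqref{eq:V} is $s\gamma\cos\theta_x\cos\tau_x$. If $f$ is the fraction of sites with $v_x\notin(\alpha,1-\alpha)$, then $V_T\ge s\gamma(\re Q^\parallel-f)$, and Lemma~\ref{lem:move}(b) gives
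\begin{equation}\label{eq:long}
\PP\big(\re Q^\parallel\ge\alpha+f\big)\le3e(\delta).
\end{equation}

By Hoeffding's inequality, $\PP(f\ge3\alpha)\le e^{-2\alpha^2N}\le e(\delta)$. Also $f_\gamma\le f$, since $\rho([0,\gamma])<\alpha$. Equations~\eqref{eq:trans} and \eqref{eq:long} thus give $\re Q^\parallel<4\alpha$ and $\re(iQ^\perp)<5\alpha$, except with probability at most $7e(\delta)$. By Eq.~\eqref{eq:four},
\begin{equation}
|Q^\parallel|+|Q^\perp|<9\sqrt2\,\alpha<\epsilon
\end{equation}
except with probability at most $28e(\delta)$. This proves Theorem~\ref{thm:cont}(i).

\subsection{Full overlap in a uniform field}\label{app:full}

Now $\nu$ is uniform on the unit circle.

\textit{Proof of Eq.~\eqref{eq:U2}.} With probability $s$, replace $\zeta$ by an independent point of density $1+\cos\varphi$, whose mean is $1/2$. The resulting density $1+s\cos\varphi$ is an $s$-bias, and
\begin{equation}
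T(\zeta)=(1-s)\zeta+\frac s2,\qquad V_T=s\Big(\frac12\re Q-M\Big).
\end{equation}
Lemma~\ref{lem:move}(b) and Eq.~\eqref{eq:four} give $|Q|<2\sqrt2(M+\delta)$, except with probability at most $12e(\delta)$. On this event $M+\delta>0$, so that $|Q|<3M+3\delta$. We take $\delta=\epsilon/3$.

\textit{Proof of Eq.~\eqref{eq:U3}.} We may assume $t:=\beta h\le1$, since $|Q|\le1$. Consider the maps $T_u(\zeta)=\zeta+u\zeta^2$ for $0\le u\le s$. They give
\begin{equation}
V_{T_u}=u\re Q',\qquad Q'=\frac1N\sum_xe^{-i(\theta_x+\tau_x)}=Q-2iQ^\perp .
\end{equation}
We bound $\E_\eta\Delta$ directly. Fix a site $x$ and all the other fields, and write $\vartheta=\tilde\theta_x-\tilde\tau_x$ and $\varphi=\phi_x-\tilde\tau_x$. In the system with fields $\eta^{T_u}$, the law of $\vartheta$ is proportional to
\begin{equation}
e^{t g_1+tug_2}\,m(d\vartheta),\qquad g_1=\cos(\vartheta-\varphi),\quad g_2=\cos(\vartheta-2\varphi).
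\end{equation}
Here $m$ is the law of $\vartheta$ with the field at $x$ removed, and it does not depend on $\varphi$. The site contributes $h\langle g_2\rangle$ to $\partial_uF$.

Dropping the term $tug_2$ from the exponent changes $\langle g_2\rangle$ by at most $tu$, since the derivative of $\langle g_2\rangle$ with respect to its coefficient is a variance, at most $1$. After this, Taylor's formula in $t$ at fixed $m$ gives
\begin{equation}
\langle g_2\rangle=m(g_2)+t\operatorname{Cov}_m(g_1,g_2)+\mathcal R,\qquad|\mathcal R|\le t^2,
\end{equation}
because the second derivative $\langle(g_2-\langle g_2\rangle)(g_1-\langle g_1\rangle)^2\rangle$ is at most $2$ in absolute value. The first term contains only the harmonics $e^{\pm2i\varphi}$, and the second only $e^{\pm i\varphi}$ and $e^{\pm3i\varphi}$. Both average to zero over $\varphi$. Summing over $x$ and integrating over $u$, we find for $T=T_s$
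\begin{equation}
\E_\eta\Delta\le hNs\big(t^2+s/2\big)\le hNs\big(t^2+\delta/2\big).
\end{equation}
Lemma~\ref{lem:move}(a) yields $\PP(\re Q'\ge t^2+\delta)\le2e(\delta)$. Together with Eq.~\eqref{eq:transU}, this gives $\re Q<t^2+5\delta$, except with probability at most $5e(\delta)$. Equation~\eqref{eq:four} with $\delta=\epsilon/8$ completes the proof.

\subsection{Weak uniform fields down to zero temperature}

Equation~\eqref{eq:U2} implies $\limsup_L\E|Q|^2\le\limsup_L\E|Q|\le3\limsup_L\E M$. Equation~\eqref{eq:U4} therefore follows from the next lemma.

\begin{lemma}
Let $r_x\equiv1$ and $d\ge2$. For every $\epsilon>0$, there are $h_0>0$ and $L_0$ such that $\E M\le\epsilon$ for all $h\le h_0$, $L\ge L_0$, and $\beta\in(0,\infty]$.
\end{lemma}

\begin{proof}
We use the variables of Sec.~\ref{sec:gauge} and drop the tildes, so that $M=N^{-1}\sum_x\cos(\theta_x-\phi_x)$. In the notation of Sec.~\ref{app:full} with $u=0$, the average of $m(g_1)$ over $\varphi$ vanishes and $\partial_t\langle g_1\rangle\le1$. Hence $\E M\le\beta h$. It is thus enough to prove the claim for $\beta$ above a threshold that depends only on $\epsilon$ and $d$.

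Let $W$ be a cube of side $\ell$, with $2\le\ell\le L-2$. Let $E_W$ be its set of internal bonds and $\partial W$ the set of its sites that have a neighbor outside. Integrate out the spins outside $W$, or maximize over them if $\beta=\infty$. The spins in $W$ then have the effective energy $-G-h\sum_{x\in W}\cos(\theta_x-\phi_x)$, where
\begin{equation}
G(\theta)=\sum_{e\in E_W}\cos\psi_e+U(\theta_{\partial W}),\qquad\psi_{xy}=\theta_x-\theta_y-A_{xy}.
\end{equation}
The function $U$ is independent of the bonds in $E_W$ and of the fields in $W$. It is $d$-Lipschitz in each angle. Normalized by $U(0)=0$, it lies in a set $\mathcal U$ that is compact in the uniform norm and depends only on $\ell$ and $d$.

\textit{(a) Counting maximizers.} Fix $U\in\mathcal U$. We show that, for almost every $A$, the maximizers of $G$ give at most $\exp(C\ell^{d-1}\ln\ell)$ distinct vectors $\psi$.

The function $\max G$ is Lipschitz in $A$ and hence differentiable almost everywhere. At a point of differentiability, every maximizer satisfies $\sin\psi_e=\partial_{A_e}\max G$. Two maximizers, with vectors $\psi$ and $\psi'$, therefore agree outside a set $J$ of bonds, on which $\psi'_e=\pi-\psi_e$. It suffices to show that $|J|\le C\ell^{d-1}$ for almost every $A$, since $\psi'$ is determined by $\psi$ and $J$.

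Suppose that $|J|>C\ell^{d-1}$ with $C$ large. We can then select $K=|\partial W|+1$ plaquettes, each containing a bond of $J$, at distance at least $3$ from one another and from $\partial W$. The vectors $\psi$ and $\psi'$ have the same circulation around each plaquette $P$, so
\begin{equation}\label{eq:plaq}
\sum_{e\in P\cap J}(\pi-2\psi_e)=0\pmod{2\pi},
\end{equation}
with the bonds oriented around $P$. Stationarity of $G$ gives in addition
\begin{equation}\label{eq:EL}
\sum_{y:\,\langle xy\rangle}\sin\psi_{xy}=0\qquad(x\in W\setminus\partial W).
\end{equation}

Deleting the bonds of the selected plaquettes leaves $W$ connected, because each deleted bond can be bypassed along the adjacent plaquette in the same plane. Among the remaining bonds, choose a forest that joins every site of $W\setminus\partial W$ to $\partial W$ by a unique path. It has $|W|-|\partial W|$ bonds. Equation~\eqref{eq:plaq} determines one phase in each selected plaquette from the other three, up to two choices. Equation~\eqref{eq:EL} then determines the phases on the forest, from the leaves to the roots, again up to finitely many choices.

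In the coordinates $e^{i\psi_e}$, the solutions thus form a real algebraic set with a finite-to-one projection onto $|E_W|-K-|W|+|\partial W|$ of the phases. A semialgebraic map does not increase dimension, and it preserves dimension if its fibers are finite~\cite{BCR}. Since $A_{xy}=\theta_x-\theta_y-\psi_{xy}$, the possible $A$ lie in a semialgebraic set of dimension at most
\begin{equation}
|E_W|-K+|\partial W|<|E_W| ,
\end{equation}
which has measure zero. There are finitely many sets $J$, so the claim follows.

\textit{(b) Near-maximizers.} For $\kappa\ge0$, define
\begin{equation}
\omega(U,\kappa)=\E\max\Big\{\sum_{x\in W}\cos(\theta_x-\phi_x):\ G(\theta)\ge\max G-\kappa\Big\},
\end{equation}
where the average is over the bonds and fields in $W$. A vector $\psi$ determines $\theta$ up to a global rotation, and $G$ does not involve the fields in $W$. Apply Hoeffding's inequality to $\sum_xe^{i(\theta_x-\phi_x)}$ and take a union bound over the vectors counted in (a). This gives
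\begin{equation}
\omega(U,0)\le C\sqrt{\ell^{2d-1}\ln\ell}.
\end{equation}
We fix $\ell$ so that the right-hand side is at most $\epsilon\ell^d/4$. The maximum in the definition of $\omega$ is bounded and upper semicontinuous in $(U,\kappa)$, so $\omega$ is upper semicontinuous by Fatou's lemma. Since $\mathcal U$ is compact, there is a $\kappa>0$ with $\omega(U,\kappa)\le\epsilon\ell^d/2$ for all $U\in\mathcal U$.

\textit{(c) Low temperatures.} Let $2h\ell^d\le\kappa/2$. As $G$ is uniformly Lipschitz, the set $\{G\ge\max G-\kappa/4\}$ has normalized volume at least some $v_0>0$ that depends only on $\kappa$, $\ell$, and $d$. The thermal probability of $G<\max G-\kappa$ is then at most $v_0^{-1}e^{-\beta\kappa/4}$, and it is zero for $\beta=\infty$. For all sufficiently large $\beta$, it is at most $\epsilon/4$. Therefore
\begin{equation}
\E\sum_{x\in W}\cos(\theta_x-\phi_x)\le\frac{\epsilon\ell^d}2+2\ell^d\cdot\frac\epsilon4=\epsilon\ell^d .
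\end{equation}
Averaging over the translates of $W$ proves the lemma.
\end{proof}

\end{document}
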